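\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Downsian Competition Without a Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that the two-candidate Downsian election with finitely many voters need not have an equilibrium in mixed strategies, or even a value. I also determine the worst case. A candidate can always secure any winning probability below \(\sqrt2-1\), and this constant cannot be raised. It is sharp for smooth, strictly concave preferences in the plane, and also for Euclidean voters who divide a budget.
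\end{abstract}

\section{Introduction}\label{sec:intro}

Two candidates announce policies, each of finitely many voters supports the policy he prefers, and the majority decides. With one policy dimension, both candidates go to the median voter. With two or more, a pure-strategy equilibrium rarely exists, and the usual response is to let the candidates randomize. Payoffs jump when a voter is indifferent, however, so the minimax theorem does not apply. \citet{Duggan2007} proves that a mixed equilibrium exists with three voters and exhibits an obstacle to extending his argument. To my knowledge, the question for a general finite electorate has remained open.

I answer it in the negative. There are electorates in the plane, with smooth and strictly concave utilities and interior ideal points, that admit no mixed equilibrium. They do not admit arbitrarily good approximate equilibria either. This is so whether indifferent voters toss coins or abstain.

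I then measure the failure exactly. If the game had a value, each candidate could secure a winning probability arbitrarily close to \(1/2\). I prove that her security level is always at least
\[\sqrt2-1\approx0.414,\]
and that my electorates come arbitrarily close to this bound. In the worst of them, at every profile of mixed strategies, one candidate can raise her chance of winning by more than \(8.5\) percentage points.

Finally, I turn to Euclidean voters who divide a fixed budget. The same constant is sharp there. Moreover, a single electorate with fourteen budget items has no equilibrium under any anonymous objective that rewards a bare majority. Vote-share maximization is one such objective.

My treatment of ties resembles that of \citet{Whitmeyer2026}, who studies players choosing distributions over a scalar performance. He evaluates a distribution through the payoff of each single realization against it. He disposes of ties by displacing probability mass slightly, in a direction that cannot lower its prize. A policy space has no direction that always helps, but part of the device survives. If a sequence of platforms approaches a limit without reaching it, strict quasiconcavity lets us displace it off all ties at no loss. Only mass that sits exactly at its limit cannot be treated this way. The constant \(\sqrt2-1\) comes from the worst division of mass between these two kinds, and the equality case shows how to build the counterexamples.

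\smallskip

\noindent\textbf{Roadmap.} Earlier work is reviewed in \S\ref{sec:lit}, and \S\ref{sec:env} sets up the game. The guarantee is derived in \S\ref{sec:results}. I treat smooth electorates in \S\ref{sec:plane} and budgets in \S\ref{sec:budget}. Appendices \ref{app:dual}--\ref{app:budget} contain the remaining proofs.

\subsection{Related Literature}\label{sec:lit}

The model is that of \citet{Downs1957}, and \citet{Plott1967} shows how demanding pure equilibrium is in several dimensions. \citet{Kramer1978} obtains a mixed equilibrium with a continuum of voters. \citet{McKelvey1986} and \citet{BDL2002} locate the supports of mixed equilibria, where these exist, in the uncovered set.

Three papers are closest to this one. \citet{Duggan2007} proves existence for three voters. He also gives a nine-voter example in which a key hypothesis of his existence theorem fails. \citet{DugganJackson2005} obtain existence in general by making the voters players, so that the behavior of indifferent voters is determined in equilibrium, in the spirit of \citet{SimonZame1990}. \citet{BGW2014} give tie-breaking rules and assumptions on preferences under which an equilibrium exists. Under their assumptions, every other tie-breaking rule yields the same value and has approximate equilibria. My examples show that some departure of this kind from the textbook model is unavoidable. My guarantee applies without any.

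\citet{SionWolfe1957} give the classic zero-sum game without a value. Their game is asymmetric. The added difficulty here is that the game must be symmetric and must arise from strictly concave preferences on a convex set. Then every compromise between two policies attracts all voters who are indifferent between them. General sufficient conditions for existence in games with ties appear in \citet{Reny1999} and \citet{OlszewskiSiegel2023}.

Like Whitmeyer, I displace mass off ties. I borrow the method of \citet{McGarvey1953} for prescribing majority margins. Enlarging a strategy space by limits of strategies is also an established idea; see \citet{HSZ2005}.

\section{Formal Environment}\label{sec:env}

There are two candidates and an odd number \(n\) of voters. Voter \(i\) has utility \(u_i\) on a policy space \(X\subseteq\R^d\).

\begin{assumption}\label{ass:pref}
The set \(X\) is nonempty, compact, and convex. Each \(u_i\) is continuous and strictly quasiconcave: \(u_i((1-t)x+tx')>\min\{u_i(x),u_i(x')\}\) whenever \(x\ne x'\) and \(0<t<1\).
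\end{assumption}

Platforms \(x\) and \(z\) generate the vote vector
\[s(x,z)\coloneqq\big(\sgn(u_i(x)-u_i(z))\big)_{i=1}^n\in\{-1,0,1\}^n.\]
The candidate at \(x\) receives \(w(x,z)\coloneqq M(s(x,z))\), where \(M\) is her \emph{objective}.

\begin{assumption}\label{ass:obj}
The function \(M\colon\{-1,0,1\}^n\to[-1,1]\) satisfies:
\begin{enumerate}[noitemsep,label=(M\arabic*)]
\item Neutrality: \(M(-s)=-M(s)\).
\item Monotonicity: \(M(s)\ge M(s')\) whenever \(s\ge s'\) coordinatewise.
\end{enumerate}
\end{assumption}

Both assumptions are maintained throughout. A mixed strategy is a Borel probability measure on \(X\), and we extend \(w\) bilinearly to finite measures. Neutrality gives \(w(\mu,\nu)=-w(\nu,\mu)\) and hence \(w(\mu,\mu)=0\). Define the \emph{gap} and the \emph{security level} by
\[\Gamma\coloneqq\inf_\nu\sup_{x\in X}w(x,\nu)\ge0,
\qquad
V\coloneqq\sup_\nu\inf_{x\in X}\frac{1+w(\nu,x)}2=\frac{1-\Gamma}2,\]
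where \(\nu\) ranges over mixed strategies.

The upper and lower values of the game are \(\Gamma\) and \(-\Gamma\), so a value exists exactly when \(\Gamma=0\). At any profile \((\mu,\nu)\), the suprema of the two candidates' deviation gains sum to
\begin{equation}\label{eq:gains}
\sup_x w(x,\nu)+\sup_x w(x,\mu)\ge2\Gamma.
\end{equation}
Thus \(\Gamma>0\) rules out every Nash equilibrium, symmetric or not, and every \(\varepsilon\)-equilibrium with \(\varepsilon<\Gamma\).

\subsection{Discussion of Assumptions}

Assumption \ref{ass:pref} is the usual one in the spatial model. It imposes neither differentiability nor any relation between \(n\) and \(d\). Assumption \ref{ass:obj} says that the candidates are treated alike and that winning over a voter never hurts. It allows weighted voting and electoral colleges. It does require the outcome to depend on the platforms only through the vote vector, so tie-breaking is fixed in advance.

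\subsection{Examples of Objectives}

\noindent\textbf{Coin tosses.} Each indifferent voter votes by an independent fair coin, and \(M(s)\) is the expected sign of the resulting margin.

\smallskip

\noindent\textbf{Abstention.} Indifferent voters stay home and a tied election is settled by a fair coin, so \(M(s)=\sgn\sum_i s_i\).

\smallskip

\noindent\textbf{Vote share.} Candidates care about the margin itself, so \(M(s)=\frac1n\sum_i s_i\).

\smallskip

I call the first two the \emph{standard} objectives. Under them, \((1+w)/2\) is the probability of winning. All three are \emph{anonymous}, meaning invariant to permutations of the voters. For an anonymous objective, let \(\kappa\) be the payoff from winning by \((n+1)/2\) votes to \((n-1)/2\). It is \(1\) for the standard objectives and \(1/n\) for vote share.

\section{Results}\label{sec:results}

\subsection{Preliminary Results}

Given distinct \(y,e\in X\), the \emph{nudge} of \(y\) toward \(e\) is the path \(y^t\coloneqq(1-t)y+te\), considered as \(t\downarrow0\). For vote vectors \(s\) and \(\xi\), let \(s\circ\xi\) be obtained from \(s\) by replacing each zero with the corresponding entry of \(\xi\). The first lemma says that a nudge breaks every tie, and that it gains every voter who weakly prefers its target. This subsection's proofs are in Appendix \ref{app:dual}.

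\begin{lemma}\label{lem:nudge}
For the nudge of \(y\) toward \(e\), there is \(\xi\in\{-1,1\}^n\) with \(\xi\ge s(e,y)\) such that, for each \(z\in X\), \(s(y^t,z)=s(y,z)\circ\xi\) for all sufficiently small \(t>0\).
\end{lemma}

A \emph{nudged lottery} \(\sigma\) is a lottery over finitely many policies and nudges. Formally, it is a family of probability measures
\[\sigma^t=p+q^t,\qquad q^t=\sum_j\lambda_j\delta_{y_j^t},\]
where \(p\) is a fixed, finitely supported nonnegative measure, the \(y_j^t\) are finitely many nudges, and \(\lambda_j>0\). Its \emph{base} is \(\sigma^0=p+q^0\). Its payoff against \(z\) is \(w(\sigma,z)\coloneqq\lim_{t\downarrow0}w(\sigma^t,z)\), which exists by Lemma \ref{lem:nudge}. These lotteries characterize the gap.

\begin{proposition}\label{prop:dual}
\(\displaystyle\Gamma=\sup_\sigma\inf_{z\in X}w(\sigma,z)\), where \(\sigma\) ranges over nudged lotteries.
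\end{proposition}

A candidate cannot play \(\sigma\), because she must choose a particular \(t>0\). Once she knows her rival's distribution, though, she can choose \(t\) to be small relative to it. The proposition says that this is the whole advantage of moving second.

\subsection{The Guarantee}

\begin{theorem}\label{thm:guarantee}
Under Assumptions \ref{ass:pref} and \ref{ass:obj}, \(\Gamma\le3-2\sqrt2\). Equivalently, \(V\ge\sqrt2-1\).
\end{theorem}

\begin{proof}
Take a nudged lottery \(\sigma\). Let \(\gamma\coloneqq\inf_z w(\sigma,z)\), and let \(Q\in[0,1]\) be the mass of its nudges. By Lemma \ref{lem:nudge}, there is \(r>0\) such that, for each \(j\) and each \(z\) in the support of \(\sigma^0\), the vector \(s(y_j^t,z)\) has no zeros and is constant in \(t\in(0,r]\).

For \(z\) in the support of \(\sigma^0\), we therefore have \(w(\sigma,z)=w(p+q^r,z)\). For \(z\) in the support of \(q^r\), no voter is indifferent between \(z\) and any \(y_j\), so continuity of the utilities gives \(w(\sigma,z)=w(p+q^0,z)\). Now integrate \(w(\sigma,z)\ge\gamma\) against \(p\), \(q^0\), and \(q^r\) in turn:
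\begin{align*}
w(q^r,p)&\ge\gamma(1-Q),\\
w(p,q^0)+w(q^r,q^0)&\ge\gamma Q,\\
w(p,q^r)+w(q^0,q^r)&\ge\gamma Q.
\end{align*}
When we add these, every term containing \(q^r\) cancels. Hence
\[\gamma(1+Q)\le w(p,q^0)\le(1-Q)Q,\]
and so
\[\gamma\le\frac{Q(1-Q)}{1+Q}=3-(1+Q)-\frac2{1+Q}\le3-2\sqrt2.\]
Proposition \ref{prop:dual} completes the proof.
\end{proof}

From now on, write \(\rho\coloneqq\sqrt2-1\). We will use the identities
\begin{equation}\label{eq:rho}
\rho^2=1-2\rho=3-2\sqrt2,\qquad 1-\rho=\sqrt2\,\rho.
\end{equation}
Equality in the proof requires a particular cycle. Mass \(\rho\) must lie on nudges of a set \(Y\), and the rest on a set \(Z\). The policies in \(Z\) must always beat those in \(Y\), which must always beat the nudges. The nudges must in turn beat \(Z\) with probability \(1/\sqrt2\). The next two sections approximate this cycle with actual voters.

\section{Specialization I: Smooth Electorates}\label{sec:plane}

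I first allow general smooth preferences and ask that ideal points be interior. The proof is in Appendix \ref{app:plane}.

\begin{theorem}\label{thm:plane}
Let \(d\ge2\), let \(X\subseteq\R^d\) be compact and convex with nonempty interior, and let \(\varepsilon>0\). For every sufficiently large odd \(n\), there are infinitely differentiable, strictly concave utilities \(u_1,\dots,u_n\), each maximized in the interior of \(X\), such that \(V\le\sqrt2-1+\varepsilon\) under both standard objectives.
\end{theorem}

Combining this with Theorem \ref{thm:guarantee} and \eqref{eq:gains} settles the existence question.

\begin{corollary}
Fix such an \(X\) and a standard objective. Some electorates satisfying Assumption \ref{ass:pref} admit no mixed-strategy Nash equilibrium, and the infimum of \(V\) over all electorates satisfying that assumption is exactly \(\sqrt2-1\).
\end{corollary}

The restriction on \(d\) is necessary, since the median voter's ideal point is an equilibrium when \(d=1\).

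The construction places \(Y\) and \(Z\) on a circle and uses two groups of voters. A large group comes in opposed pairs. It leaves every margin between two points of \(Y\cup Z\) unchanged, but it makes all policies away from those points lose to nearly all of them. A small group fixes the margins, and it includes voters who are indifferent between specified pairs of points. Their gradients are arranged so that a candidate who moves slightly to win some ties must lose others.

This is where the election differs from the competitions in \citet{Whitmeyer2026}. There, one upward displacement is weakly favorable at all ties simultaneously, and existence follows. The theorem also goes beyond the nine-voter example of \citet{Duggan2007}. That example shows that a sufficient condition for existence can fail, whereas here existence itself fails.

\section{Specialization II: Dividing a Budget}\label{sec:budget}

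Now let \(X\) be the simplex \(\{x\in\R^N_+:\sum_c x_c=1\}\) of allocations among \(N\) items. Voters are \emph{Euclidean}: \(u_i(x)=-\|x-\hat x_i\|^2\). The ideal spending plan \(\hat x_i\in\R_+^N\) may exceed the budget. The proof of the next result is in Appendix \ref{app:budget}.

\begin{theorem}\label{thm:budget}
\hfill
\begin{enumerate}[noitemsep,label=(\roman*)]
\item With \(N=14\) items, there is a Euclidean electorate such that \(\Gamma\ge\kappa/21\) for every anonymous objective with \(\kappa>0\).
\item For every \(\varepsilon>0\), there are \(N\) and a Euclidean electorate such that \(V\le\sqrt2-1+\varepsilon\) under both standard objectives.
\end{enumerate}
\end{theorem}

In part (i), a candidate who wants to win cannot secure more than \(10/21\), whichever anonymous, neutral, monotone rule is used for indifferent voters. So no such rule can replace the equilibrium tie-breaking of \citet{DugganJackson2005}. Part (i) also covers vote-share maximizers, so nonexistence does not depend on the winner-take-all payoff.

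The examples have limits. They use many voters, and I do not determine the smallest number possible. They rely on exact indifferences, so they make no claim about generic preferences. Nor do they cover Euclidean electorates in which every ideal point is feasible.

\appendix

\section{Proofs of Lemma \ref{lem:nudge} and Proposition \ref{prop:dual}}\label{app:dual}

\begin{proof}[Proof of Lemma \ref{lem:nudge}]
Fix a voter \(i\). Suppose that \(u_i(y^{t_0})\ge u_i(y)\) for some \(t_0\in(0,1]\). Strict quasiconcavity gives \(u_i(y^t)>u_i(y)\) for all \(t\in(0,t_0)\), and we set \(\xi_i=1\). Otherwise \(u_i(y^t)<u_i(y)\) for all \(t\in(0,1]\), and we set \(\xi_i=-1\). In the second case \(s_i(e,y)=-1\), so \(\xi\ge s(e,y)\).

If \(u_i(y)=u_i(z)\), then \(s_i(y^t,z)=\xi_i\) for small \(t\). If \(u_i(y)\ne u_i(z)\), continuity gives \(s_i(y^t,z)=s_i(y,z)\) for small \(t\).
\end{proof}

The next lemma bounds the number of policies that a lottery needs.

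\begin{lemma}\label{lem:sparse}
Let \(L\) be a positive integer. For each finitely supported probability measure \(\mu\) on \(X\), there is a probability measure \(\mu'\) supported on at most \((2L+1)^n\) points with \(|w(\mu,z)-w(\mu',z)|\le2n/L\) for all \(z\in X\).
\end{lemma}

\begin{proof}
For each voter \(i\), take the quantiles \(\min\{v:\mu(u_i\le v)\ge l/L\}\), \(l=1,\dots,L\). These points and the complementary open intervals partition \(\R\) into at most \(2L+1\) pieces. Under \(\mu\), \(u_i\) falls in any one of the open intervals with probability at most \(1/L\).

Put two support points in the same group if, for every \(i\), their utilities lie in the same piece. Form \(\mu'\) by moving each group's mass to one of its members. Moving \(x\) can change \(s_i(x,z)\) only if \(u_i(x)\) and \(u_i(z)\) lie in the same open interval. For a given \(z\), the vote vector therefore changes on mass at most \(n/L\).
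\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
For any nudged lottery \(\sigma\) and mixed strategy \(\nu\), bounded convergence yields
\[\sup_x w(x,\nu)\ge\lim_{t\downarrow0}w(\sigma^t,\nu)=\int_X w(\sigma,z)\,d\nu(z)\ge\inf_z w(\sigma,z).\]
Hence \(\Gamma\ge\sup_\sigma\inf_z w(\sigma,z)\).

For the reverse inequality, fix \(L\) and set \(J\coloneqq(2L+1)^n\). Let \(D\subseteq X\) be finite and nonempty. As \(x\) ranges over \(X\), the row \((w(x,z))_{z\in D}\) takes finitely many values. The minimax theorem for matrices thus provides a finitely supported \(\mu\) with
\[\min_{z\in D}w(\mu,z)=\min_{\nu:\,\nu(D)=1}\ \max_{x\in X}w(x,\nu)\ge\Gamma.\]
By Lemma \ref{lem:sparse}, there are a probability vector \((\lambda_j^D)_{j=1}^J\) and points \((x_j^D)_{j=1}^J\) such that
\[\sum_j\lambda_j^D\,w(x_j^D,z)\ge\Gamma-2n/L\qquad\text{for all }z\in D.\]

Direct the sets \(D\) by inclusion. By compactness, there is a subnet along which \(\lambda_j^D\to\lambda_j\) and \(x_j^D\to y_j\) for every \(j\). There are finitely many vote vectors, so along a further subnet each \(s(x_j^D,y_j)\) equals a constant \(s^j\).

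Fix \(z\in X\). Eventually \(z\in D\). Eventually also \(s(x_j^D,z)=s(y_j,z)\circ s^j\). For voters with \(u_i(y_j)\ne u_i(z)\) this follows from continuity, and for the others from the definition of \(s^j\). Passing to the limit,
\[\sum_j\lambda_j M\big(s(y_j,z)\circ s^j\big)\ge\Gamma-2n/L\qquad\text{for all }z\in X.\]

Define \(\sigma\) as follows, omitting indices with \(\lambda_j=0\). If \(s^j=0\), put mass \(\lambda_j\) on \(y_j\). If \(s^j\ne0\), let \(e_j\) be any one of the points \(x_j^D\) of the subnet, so that \(s(e_j,y_j)=s^j\) and \(e_j\ne y_j\). Put mass \(\lambda_j\) on the nudge of \(y_j\) toward \(e_j\). By Lemma \ref{lem:nudge} and (M2), this nudge earns at least \(M(s(y_j,z)\circ s^j)\) against each \(z\). Thus \(\inf_z w(\sigma,z)\ge\Gamma-2n/L\), and \(L\) is arbitrary.
\end{proof}

\section{Prescribing Pairwise Votes}\label{app:votes}

Both constructions begin with rankings (weak orders) of a finite set
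\[A=Y\cup Z,\qquad Y=\{y_1,\dots,y_k\},\qquad Z=\{z_1,\dots,z_k\},\]
of \(2k\) distinct points, which we call \emph{vertices}. Subscripts are read modulo \(k\). For distinct vertices \(a\) and \(b\), we use two types of pairwise vote.
\begin{itemize}[noitemsep]
\item \(a\) \emph{beats \(b\) outright} if \((n+1)/2\) voters strictly prefer \(a\) and all others strictly prefer \(b\).
\item \(a\) \emph{leads \(b\) with \(m\ge1\) swing voters} if exactly \((n-1)/2\) voters strictly prefer \(a\) and exactly \(m\), the swing voters, are indifferent. For \(m=1\) this relation is symmetric, and we call the pair \emph{level}.
\end{itemize}
In the second type, \(a\) needs one swing voter for a majority, while \(b\) needs all of them.

\begin{lemma}\label{lem:mcg}
Assign a type to every pair of vertices. For each pair that is to have \(m\) swing voters, choose \(m\) rankings whose only indifference is that pair. One can append strict rankings to this list so that its length is odd and every pair has its assigned type.
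\end{lemma}

\begin{proof}
Append one strict ranking if this is needed to make the length odd. The required net vote for \(a\) over \(b\) is \(1\) for an outright win and \(m-1\) for a lead. In both cases the current net vote has the required parity.

Let \(c_1,\dots,c_{2k-2}\) be the other vertices. As in \citet{McGarvey1953}, appending
\[a\succ b\succ c_1\succ\dots\succ c_{2k-2}\qquad\text{and}\qquad c_{2k-2}\succ\dots\succ c_1\succ a\succ b\]
raises the net vote for \(a\) over \(b\) by \(2\) and leaves every other pair's net vote unchanged. Finitely many such steps reach all the targets.
\end{proof}

Suppose now that utilities on \(X\supseteq A\) represent the rankings and that \(M\) is anonymous. For \(x\in X\), define
\[B(x)\coloneqq\{c\in A:\ u_i(x)\ge u_i(c)\text{ for more than half of the voters}\}.\]
We will use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item If \(a\) leads \(b\) with \(m\) swing voters, then \(w(a,b)\) is a number \(\tau_m\) that does not depend on the pair. Anonymity and (M1) give \(\tau_1=0\). For \(m\ge2\), \(\tau_m\) equals \(1-2^{1-m}\) under coin tosses and \(1\) under abstention.
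\item Suppose \(a\) leads \(b\), and all of the pair's swing voters strictly prefer a nudge of \(b\) to \(b\). Then that nudge earns \(\kappa\) against \(a\), since it receives \((n+1)/2\) votes.
\item If \(c\notin B(x)\), then \(c\) and every nudge of \(c\) earn at least \(\kappa\) against \(x\). Indeed, a majority strictly prefers \(c\) to \(x\), and utilities are continuous.
\end{enumerate}

\section{Smooth Electorates Proofs}\label{app:plane}

Fix an odd \(k\ge3\) and a circle in the interior of \(X\). Place \(Y\) and \(Z\) on disjoint arcs of the circle. A \emph{chord} is a segment joining two vertices. Choose the vertices so that no point outside \(A\) lies on three chords. This can be done one vertex at a time, since each new vertex need only avoid finitely many lines.

For a ranking \(\succsim\) and a vertex \(c\), let
\[K_\succsim(c)\coloneqq\co\{a\in A:a\succsim c\}.\]
Every vertex is an extreme point of \(\co A\). Hence a vertex \(a\) belongs to \(K_\succsim(c)\) if and only if \(a\succsim c\).

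\subsection{Auxiliary Lemmas}

The first lemma extends a ranking to a utility function whose upper contour sets at the vertices are nearly as small as convexity permits.

\begin{lemma}\label{lem:utility}
Let \(\eta>0\). Let \(\succsim\) be a ranking that is strict, except possibly for a tie between its top two vertices \(a\) and \(b\). In the case of a tie, fix vectors with \(g_a\cdot(b-a)>0\) and \(g_b\cdot(a-b)>0\). There is an infinitely differentiable, strictly concave \(u\colon\R^d\to\R\) such that:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item \(u\) represents \(\succsim\) on \(A\);
\item for each \(c\in A\), \(u(x)\ge u(c)\) implies \(\dist(x,K_\succsim(c))<\eta\);
\item in the case of a tie, \(\nabla u(a)\) and \(\nabla u(b)\) are positive multiples of \(g_a\) and \(g_b\).
\end{enumerate}
\end{lemma}

\begin{proof}
Without a tie, let \(f(x)\coloneqq-\|x\|^2\). With a tie, let \(\Lambda\) be the line through \(a\) and \(b\), and set
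\[f(x)\coloneqq\big[g_a\cdot(x-a)\big]\big[g_b\cdot(x-b)\big]-R\dist(x,\Lambda)^2.\]
The form \((g_a\cdot v)(g_b\cdot v)\) is negative on nonzero multiples of \(b-a\). So, for large \(R\), the quadratic part of \(f\) is negative definite. Moreover, \(f(a)=f(b)=0\), and
\[\nabla f(a)=[g_b\cdot(a-b)]\,g_a,\qquad \nabla f(b)=[g_a\cdot(b-a)]\,g_b.\]

Let \(A_1,\dots,A_T\) be the indifference classes, best first, and let \(K_j\coloneqq\co(A_1\cup\dots\cup A_j)\). Write the polytope \(K_j\) as the solution set of finitely many affine inequalities \(\ell_{jl}\le0\). Take a smooth convex \(\psi\colon\R\to\R\) that is zero on \((-\infty,0]\) and positive elsewhere, and set \(\phi_j\coloneqq\sum_l\psi(\ell_{jl})\). Then \(\phi_j\) is smooth, convex, and nonnegative, and it vanishes exactly on \(K_j\). By compactness and convexity, there is \(\beta>0\) with \(\phi_j(x)\ge\beta\) whenever \(\dist(x,K_j)\ge\eta\).

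For \(L>0\), define the strictly concave function
\[u\coloneqq f-\sum_{j=1}^T L^j\phi_j.\]
On \(A_1\), every \(\phi_j\) and its gradient vanish. This gives (iii) and preserves the tie. For \(c\in A_j\) with \(j\ge2\), \(u(c)\) is a polynomial in \(L\) of degree \(j-1\) with a negative leading coefficient. Thus (i) holds for large \(L\). Finally, let \(c\in A_j\) for any \(j\). If \(\dist(x,K_j)\ge\eta\), then \(u(x)\le\max f-\beta L^j\). For large \(L\) this bound is below \(u(c)\), which gives (ii).
\end{proof}

Call a strict ranking \emph{linear} if it is induced by a linear function that is injective on \(A\). An \emph{opposed pair} consists of a linear ranking and its reverse. There are finitely many opposed pairs.

\begin{lemma}\label{lem:opposed}
Let \(c\in A\), and suppose \(x\in\co A\) lies on no chord with endpoint \(c\). In every opposed pair, at most one ranking has \(x\in K_\succsim(c)\). In some opposed pair, neither does.
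\end{lemma}

\begin{proof}
If \(\ell\) induces \(\succsim\), then \(\ell>\ell(c)\) on \(K_\succsim(c)\setminus\{c\}\). Since \(x\ne c\), the first claim follows.

The line through \(c\) and \(x\) contains no other vertex, for otherwise \(x\) would lie on the corresponding chord. Hence there is a linear \(\ell_0\) with \(\ell_0(x)=\ell_0(c)\) and \(\ell_0(a)\ne\ell_0(c)\) for every vertex \(a\ne c\). A small perturbation of \(\ell_0\) is injective on \(A\) and puts the same vertices above and below \(c\). For its ranking and for the reverse ranking, \(K_\succsim(c)\) meets \(\{\ell_0=\ell_0(c)\}\) only at \(c\). Neither set contains \(x\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\noindent\textbf{Step 1: Rankings.} Let \(h\coloneqq\lfloor k/\sqrt2\rfloor\), and assign the following types.
\begin{itemize}[noitemsep]
\item Every pair within \(Y\) is level.
\item \(z_l\) leads each of \(z_{l+1},\dots,z_{l+(k-1)/2}\) with \(k\) swing voters.
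\item \(z_l\) leads each of \(y_{l+1},\dots,y_{l+h}\) with \(k\) swing voters, and it beats the rest of \(Y\) outright.
\end{itemize}
Each swing voter ranks his tied pair at the top. Lemma \ref{lem:mcg} produces an odd number \(n_0\) of rankings with these types. Append \(H\) opposed pairs, using every opposed pair at least \(n_0\) times. The types are unchanged, and \(n=n_0+2H\) can be any sufficiently large odd number. Write \(K_i(c)\) for \(K_{\succsim_i}(c)\).

\smallskip

\noindent\textbf{Step 2: Gradients.} A \emph{wedge} is a set \(\{v:g^1\cdot v>0,\ g^2\cdot v>0\}\) whose \emph{normals} \(g^1,g^2\) are parallel to the plane of the circle. Seen from a vertex, the other vertices lie in distinct directions, in their circular order, within an angle smaller than \(\pi\). This makes the following choices possible.

For \(y\in Y\), choose a wedge \(C_y\) that contains \(z-y\) for all \(z\in Z\), and whose closure contains no \(y'-y\) with \(y'\in Y\setminus\{y\}\). Prescribe gradient directions at \(y\) as follows.
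\begin{enumerate}[noitemsep,label=(G\arabic*)]
\item If \(z\) leads \(y\), give each swing voter of this pair one of the two normals of \(C_y\), using each normal at least once.
\item For \(y'\in Y\setminus\{y\}\), some normal \(g\) of \(C_y\) has \(g\cdot(y'-y)<0\). Give the swing voter of \(\{y,y'\}\) the direction \(-g\).
\end{enumerate}
For \(z\in Z\), prescribe gradient directions at \(z\) as follows.
\begin{enumerate}[noitemsep,label=(G\arabic*),start=3]
\item For the vertices \(z'\) that lead \(z\), choose pairwise disjoint wedges containing the respective vectors \(z'-z\). Give each swing voter of \(\{z',z\}\) one of the two normals of the corresponding wedge, using each normal at least once.
\item Group the vertices that \(z\) leads into couples, separately within \(Y\) and within \(Z\), leaving at most one over in each set. For each couple \(\{b,b'\}\), choose \(g\) with \(g\cdot(b-z)>0>g\cdot(b'-z)\). Give all swing voters of \(\{z,b\}\) the direction \(g\), and all those of \(\{z,b'\}\) the direction \(-g\). For a leftover \(b\), use \(b-z\).
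\end{enumerate}
Every swing voter now has a direction at each of his two tied vertices. These directions satisfy the hypothesis of Lemma \ref{lem:utility}.

\smallskip

\noindent\textbf{Step 3: Utilities.} The sets \(K_i(c)\) form a finite family of compact sets. If a subfamily has empty intersection, then the largest distance from a point to its members has a positive minimum over \(\R^d\). We can therefore choose \(\eta>0\) so that any subfamily whose members all lie within \(\eta\) of a single point has a common point. Take \(\eta\) also smaller than the distance from \(\co A\) to the boundary of \(X\).

Let \(u_i\) be given by Lemma \ref{lem:utility} with this \(\eta\). By part (ii) of that lemma, every \(u_i\) is maximized in the interior of \(X\). By the same part and the choice of \(\eta\), for each \(x\in X\) there is \(x'\in\co A\) such that
\begin{equation}\label{eq:shadow}
u_i(x)\ge u_i(c)\quad\Longrightarrow\quad x'\in K_i(c),\qquad\text{for all \(i\) and all \(c\in A\).}
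\end{equation}

\smallskip

\noindent\textbf{Step 4: The lottery against vertices.} Fix a standard objective, so that \(\kappa=1\). Let \(\sigma\) put mass \((1-\rho)/k\) on each \(z\in Z\), and mass \(\rho/k\) on the nudge of each \(y\in Y\) toward \(z_1\). We will show that
\begin{equation}\label{eq:target}
w(\sigma,x)\ge\rho^2-8/k\qquad\text{for all }x\in X.
\end{equation}

If \(x\in Y\), every vertex of \(Z\) earns at least \(1-2^{1-k}\) against \(x\), by (F1). Hence, by \eqref{eq:rho},
\[w(\sigma,x)\ge-\rho+(1-\rho)(1-2^{1-k})\ge\rho^2-2^{1-k}.\]

If \(x\in Z\), it leads exactly as many members of \(Z\) as lead it, so the contribution of \(Z\) is zero. Since \(z_1-y\in C_y\), (G1) and (F2) show that the nudge of \(y\) defeats \(x\) whenever \(x\) leads \(y\). There are \(h\) such \(y\), so
\[w(\sigma,x)\ge\rho\,\frac{2h-k}{k}\ge\rho^2-\frac2k.\]
Both bounds imply \eqref{eq:target}.

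\smallskip

\noindent\textbf{Step 5: The lottery against other policies.} Let \(x\notin A\). By (F3), \(w(\sigma,x)\ge1-2\sigma^0(B(x))\). In view of \eqref{eq:rho}, it suffices to prove
\begin{equation}\label{eq:mass}
\sigma^0(B(x))\le\rho+4/k.
\end{equation}
Take \(x'\) as in \eqref{eq:shadow}.

Suppose first that \(x'\notin A\). If \(x'\) lies on no chord with endpoint \(c\), Lemma \ref{lem:opposed} shows that at most \(n_0+(H-n_0)<n/2\) voters have \(x'\in K_i(c)\). Then \(c\notin B(x)\). At most two chords pass through \(x'\), so \(|B(x)|\le4\) and \eqref{eq:mass} holds.

Suppose next that \(x'\) is a vertex \(a\), and set \(v\coloneqq x-a\ne0\). By \eqref{eq:shadow}, a voter who weakly prefers \(x\) to \(c\) has \(a\succsim_i c\). If he is indifferent between \(a\) and \(c\), then \(u_i(x)\ge u_i(a)\), and strict concavity gives \(\nabla u_i(a)\cdot v>0\). Call a swing voter of \(\{a,c\}\) \emph{favorable} if this last inequality holds. Counting votes, every \(c\in B(x)\setminus\{a\}\) has three properties:
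\begin{itemize}[noitemsep]
\item \(c\) does not beat \(a\) outright;
\item if \(c\) leads \(a\), all swing voters of the pair are favorable;
\item if \(a\) leads \(c\), at least one swing voter of the pair is favorable.
\end{itemize}

\emph{Case 1: \(a\in Y\) and \(v\notin C_a\).} By (G1), \(B(x)\cap Z=\varnothing\). Hence \(\sigma^0(B(x))\le\rho\).

\emph{Case 2: \(a\in Y\) and \(v\in C_a\).} By (G2), \(B(x)\cap Y\subseteq\{a\}\). Also, \(B(x)\cap Z\) is contained in the set of \(h\) vertices of \(Z\) that lead \(a\). Hence
\[\sigma^0(B(x))\le\frac\rho k+\frac{1-\rho}{\sqrt2}=\frac\rho k+\rho.\]

\emph{Case 3: \(a\in Z\).} By (G3), \(B(x)\) contains at most one vertex that leads \(a\). By (G4), it contains at most one member of each couple. Allowing for leftovers, outright wins, and \(a\) itself,
\begin{align*}
|B(x)\cap Y|&\le(k-h)+\frac{h+1}2\le k\Big(1-\frac1{2\sqrt2}\Big)+1,\\
|B(x)\cap Z|&\le2+\frac{k+1}4\le\frac k4+3.
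\end{align*}
Using \eqref{eq:rho} again,
\[\sigma^0(B(x))\le\rho\Big(1-\frac1{2\sqrt2}\Big)+\frac{1-\rho}4+\frac3k=\rho+\frac3k.\]

This proves \eqref{eq:mass} and therefore \eqref{eq:target}. Proposition \ref{prop:dual} gives \(\Gamma\ge\rho^2-8/k\), which is \(V\le\rho+4/k\). Choose an odd \(k\ge\max\{3,4/\varepsilon\}\). \qed

\section{Budget Proofs}\label{app:budget}

Let \(k\ge3\) and \(N=2k\). Identify \(A\) with the set of vertices of the simplex \(X\subseteq\R^A\). Given a ranking \(\succsim\), let \(r(c)\) be one plus the number of vertices strictly preferred to \(c\). With \(L\coloneqq2N\), define
\begin{equation}\label{eq:euclid}
u(x)\coloneqq-\sum_{c\in A}L^{r(c)}x_c-\|x\|^2.
\end{equation}
Since \(u(c)=-L^{r(c)}-1\), this function represents \(\succsim\) on \(A\). On \(X\) it differs by a constant from \(-\|x-\hat x\|^2\), where \(\hat x_c\coloneqq(L^{N+1}-L^{r(c)})/2>0\). So the voter is Euclidean.

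\subsection{An Auxiliary Lemma}

\begin{lemma}\label{lem:toptwo}
Let \(x\in X\setminus A\). Let \(a\) index a largest coordinate of \(x\), and let \(b\ne a\) index a largest remaining coordinate. If \(u(x)\ge u(c)\) for a vertex \(c\), then \(a\succsim c\). If in addition \(a\sim c\), which includes the case \(c=a\), then \(b\succsim a\).
\end{lemma}

\begin{proof}
We have \(x_a\ge1/N\). If \(r(a)>r(c)\), then
\[u(x)\le-L^{r(c)+1}/N=-2L^{r(c)}<u(c),\]
which proves the first claim. For the second, let \(\delta\coloneqq1-x_a>0\). Then \(x_b\ge\delta/N\) and \(1-\|x\|^2\le2\delta\). If \(r(b)>r(a)\), then
\[u(x)-u(a)\le L^{r(a)}\delta-L^{r(a)+1}\delta/N+2\delta=(2-L^{r(a)})\delta<0.\]
This contradicts \(u(x)\ge u(c)=u(a)\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:budget}}

Fix integers \(h\in\{1,\dots,k\}\) and \(m\ge1\), and assign the following types.
\begin{itemize}[noitemsep]
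\item Every pair within \(Y\) or within \(Z\) is level. Its swing voter ranks that pair at the top.
\item \(z_l\) leads each of \(y_{l+1},\dots,y_{l+h}\) with \(m\) swing voters, and it beats the rest of \(Y\) outright. A swing voter of a pair \(\{z,y_j\}\) ranks \(y_{j+1}\) first and the tied pair immediately below it.
\end{itemize}
Complete the electorate by Lemma \ref{lem:mcg}, and use the utilities \eqref{eq:euclid}. For \(\theta\in(0,1)\), let \(\sigma\) put mass \((1-\theta)/k\) on each \(z\in Z\), and mass \(\theta/k\) on the nudge of each \(y_j\) toward \(y_{j+1}\). Assume either that \(m=1\) and the objective is anonymous with \(\kappa>0\), or that the objective is standard.

\smallskip

\noindent\textbf{Step 1: Payoffs of the nudges.} The pair \(\{y_j,y_{j+1}\}\) is level, so each of its members is weakly preferred to the other by \((n+1)/2\) voters. By strict concavity, the nudge of \(y_j\) earns at least \(\kappa\) against both \(y_j\) and \(y_{j+1}\). If \(z\in Z\) leads \(y_j\), every swing voter of that pair prefers \(y_{j+1}\) to \(y_j\). So the nudge earns \(\kappa\) against \(z\), by (F2).

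\smallskip

\noindent\textbf{Step 2: A floor.} Every vertex and nudge used by \(\sigma\) earns at least \(-\kappa\) against every policy \(x\). This is trivial for a standard objective, so let \(m=1\). Then at most \((n+1)/2\) voters weakly prefer any one vertex to any other. By Lemma \ref{lem:toptwo}, at most \((n+1)/2\) voters weakly prefer any \(x\ne c\) to a vertex \(c\). The remaining voters strictly prefer \(c\), and hence also its nudge, which gives the floor. If \(x=c\), then \(w(c,c)=0\), and Step 1 covers the nudge.

\smallskip

\noindent\textbf{Step 3: The lottery against vertices.} Steps 1 and 2 and (F1) give
\begin{align}
\tfrac k\kappa\,w(\sigma,x)&\ge\theta(4-k)+(1-\theta)\big(k-h+h\tau_m/\kappa\big)&&\text{for }x\in Y,\label{eq:b1}\\
\tfrac k\kappa\,w(\sigma,x)&\ge\theta(2h-k)&&\text{for }x\in Z.\label{eq:b2}
\end{align}

\smallskip

\noindent\textbf{Step 4: The lottery against other policies.} Let \(x\notin A\), take \(a\) and \(b\) from Lemma \ref{lem:toptwo}, and let \(c\in B(x)\setminus\{a\}\). Unless \(a\) beats \(c\) outright, at most \((n-1)/2\) voters strictly prefer \(a\) to \(c\). In that case the lemma shows that some swing voter of \(\{a,c\}\) ranks \(b\) weakly above \(a\).

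If \(a\) and \(c\) are both in \(Y\) or both in \(Z\), this forces \(c=b\). If \(a\in Z\) leads \(c=y_j\), it forces \(b\in\{y_j,y_{j+1}\}\), which holds for at most two values of \(j\). Consequently,
\begin{align*}
a\in Y&\quad\Longrightarrow\quad|B(x)\cap Y|\le2\ \text{ and }\ |B(x)\cap Z|\le h,\\
a\in Z&\quad\Longrightarrow\quad|B(x)\cap Y|\le k-h+2\ \text{ and }\ |B(x)\cap Z|\le2.
\end{align*}
By (F3) and Step 2,
\begin{align}
\tfrac k\kappa\,w(\sigma,x)&\ge\theta(k-4)+(1-\theta)(k-2h)&&\text{if }a\in Y,\label{eq:b3}\\
\tfrac k\kappa\,w(\sigma,x)&\ge\theta(2h-k-4)+(1-\theta)(k-4)&&\text{if }a\in Z.\label{eq:b4}
\end{align}

\smallskip

\noindent\textbf{Step 5: Parameters.} For part (i), take \(k=7\), \(h=4\), \(m=1\), and \(\theta=1/3\). Since \(\tau_1=0\), the right-hand sides of \eqref{eq:b1}--\eqref{eq:b4} are \(1\), \(1/3\), \(1/3\), and \(1\). Proposition \ref{prop:dual} yields \(\Gamma\ge\kappa/21\).

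For part (ii), take \(h=\lfloor k/\sqrt2\rfloor\), \(m=k\), and \(\theta=\rho\). Now \(\kappa=1\), and \(\tau_k\to1\) as \(k\to\infty\). After division by \(k\), the four right-hand sides converge to
\[1-2\rho,\qquad\rho^2,\qquad\rho-(1-\rho)\rho,\qquad\rho^2+1-\rho.\]
By \eqref{eq:rho}, the first three equal \(\rho^2\), and the fourth is larger. For large \(k\), Proposition \ref{prop:dual} therefore gives \(\Gamma\ge\rho^2-2\varepsilon\), which is \(V\le\sqrt2-1+\varepsilon\). \qed

\end{document}
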